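\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\ga{{\mathfrak a}}
\def\gc{{\mathfrak c}}
\def\gl{{\mathfrak l}}
\def\gm{{\mathfrak m}}
\def\gq{{\mathfrak q}}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Simultaneous approximation: the exact threshold]{On simultaneous rational approximation to the powers of a $p$-adic or real number: the exact threshold in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_n(\xi)$ be the exponent of simultaneous rational approximation to the first $n$ powers of a $p$-adic or real number $\xi$. For every sufficiently large $n$, we prove that the set of $\xi$ with $\lambda_n(\xi)\ge\lambda$ has Hausdorff dimension $2/(n(1+\lambda))$ if and only if $\lambda\ge (n+2)/(3n)$. We also determine the dimension of this set, and of the corresponding level set, for every $\lambda\ge (n+8)/(5n+4)$.
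\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be a prime number $p$ or the symbol $\infty$, and put $\Q_\infty=\R$. We study the size of the set of numbers $\xi$ in $\Q_v$ whose first $n$ powers are well approximable by rational numbers with a common denominator.

\begin{definition}
Let $n\ge1$ be an integer and let $\xi$ be in $\Q_v$. The exponent $\lambda_n(\xi)$ is the supremum of the real numbers $\lambda$ for which the system
$$
\max_{0\le i\le n}|x_i|\le X,\qquad
0<\max_{1\le i\le n}|x_0\xi^i-x_i|_v\le
\begin{cases}X^{-\lambda-1}&\text{if } v=p,\\ X^{-\lambda}&\text{if } v=\infty,\end{cases}
$$
is soluble in integers $x_0,\dots,x_n$ for arbitrarily large $X$.
\end{definition}

Almost every $\xi$ satisfies $\lambda_n(\xi)=1/n$. For $\lambda>1/n$, one asks for the Hausdorff dimension, written $\dim$, of the sets on which $\lambda_n\ge\lambda$ or $\lambda_n=\lambda$. In the real case the answer is known for $n=2$ \cite{BDV,VV}, and Badziahin and Shulga \cite{BaSh} have recently completed the determination of the dimension of the first set for $n=3$. For general $n$ and $\lambda$ close to $1/n$, see \cite{Ber12,Bad}.

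For large $\lambda$, both sets have dimension
\begin{equation}\label{first}
\frac{2}{n(1+\lambda)}.
\end{equation}
Schleischitz \cite{Schl} proved this in the real case for $\lambda>1$. For $n\ge3$, the range was extended to $\lambda\ge(n+4)/(3n)$ by Badziahin and Bugeaud \cite{BaBu} when $v=\infty$, and by Badziahin, Bugeaud and Schleischitz \cite{BBS} when $v=p$. These two papers also show that, for $1\le k\le n$ and $\lambda\ge1/n$,
\begin{equation}\label{lower}
\dim\{\xi\in\Q_v:\lambda_n(\xi)\ge\lambda\}\ge\frac{(k+1)(1-(k-1)\lambda)}{(n-k+1)(1+\lambda)}.
\end{equation}
Their upper bound is a maximum of similar terms, with $n-2k+2$ in place of $n-k+1$. The terms agree only for $k=1$. The case $k=2$ of \eqref{lower} exceeds \eqref{first} when $\lambda<(n+2)/(3n)$, so the point at which \eqref{first} ceases to be the dimension lies between $(n+2)/(3n)$ and $(n+4)/(3n)$.

We close the gap for $k=2$ in every sufficiently large degree. This locates the point in question and gives the exact dimension on an interval below it.

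The height $H(P)$ of an integer polynomial $P$ is the largest absolute value of its coefficients, and $P$ is primitive if these are coprime. The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on the parameters that are fixed in the statement being proved.

\section{Main results}

\begin{theorem}\label{Th:threshold}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ be an integer and $\lambda\ge1/n$ a real number. Then
$$
\dim\{\xi\in\Q_v:\lambda_n(\xi)\ge\lambda\}=\frac{2}{n(1+\lambda)}
$$
holds if and only if $\lambda\ge(n+2)/(3n)$.
\end{theorem}

In view of \eqref{lower}, this is a consequence of the next result, which also covers the level sets.

\begin{theorem}\label{Th:dim}
Let $n\ge n_0$ be an integer and $\lambda\ge(n+8)/(5n+4)$ a real number. Then
\begin{equation}\label{formula}
\begin{split}
\dim\{\xi\in\Q_v:\lambda_n(\xi)\ge\lambda\}&=\dim\{\xi\in\Q_v:\lambda_n(\xi)=\lambda\}\\
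&=\max\Bigl\{\frac{2}{n(1+\lambda)},\ \frac{3(1-\lambda)}{(n-1)(1+\lambda)}\Bigr\}.
\end{split}
\end{equation}
\end{theorem}

Thus, for every fixed $\lambda>1/5$, the dimension is known for all large $n$. The results of \cite{BaBu,BBS} give this for $\lambda>1/3$.

Two limitations should be stated. First, $n_0$ is effective but very large: without any optimization, the proof gives $n_0=10^{24}$. We expect Theorem \ref{Th:threshold} to hold for all $n\ge5$, but we do not prove this. It fails for $n=3$ and $v=\infty$, where the threshold is $2/3$ \cite{BaSh}. Second, we do not close the gap for $k\ge3$. The number $(n+8)/(5n+4)$ is the point at which the known upper bound for $k=3$ meets \eqref{formula}.

As in \cite{BaBu,BBS}, we start from the observation, which goes back to Davenport and Schmidt \cite{DaSc}, that a good approximation satisfies a linear recurrence of small order. The new ingredient is a count of the recurrences of order two. Let $P(z)=az^2+bz+c$ be primitive and irreducible, and let $(x_0,\dots,x_n)$ be a non-zero integer solution of
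\begin{equation}\label{rec}
ax_{i+2}+bx_{i+1}+cx_i=0,\qquad 0\le i\le n-2 .
\end{equation}
Then $m=|x_0x_2-x_1^2|/|a|^{n-2}$ is a positive integer, as we recall in Section \ref{S:count}. We show that it can rarely be much smaller than $H(P)$, even after removing its $p$-part.

\begin{theorem}\label{Th:count}
For every integer $C\ge1$, there is an integer $n(C)$ with the following property. Fix $n\ge n(C)$, a prime $p$ and real numbers $\kappa>0$ and $0<\delta<1$. For $1\le T\le H$, the number of primitive irreducible quadratic polynomials of height at most $H$ for which \eqref{rec} has a non-zero integer solution with
$$
\max_i|x_i|\le H^\kappa,\qquad m\,|m|_p\le H/T,
$$
is $\ll H^{3+\delta}\,T^{-C/n}$.
\end{theorem}

The integer $m$ is the norm of an ideal in the $n$-th power of the class of $P$, so the difficulty is that class groups might have large $n$-torsion. We multiply by small split primes, an idea of Ellenberg and Venkatesh \cite{EV}, and average over the discriminant, as did Heath-Brown and Pierce \cite{HBP}. In our normalization, the estimate of \cite{HBP} corresponds to a saving of $T^{3/(n+1)}$ in the extreme case $T=H$. Theorem \ref{Th:dim} needs a saving of at least $T^{3/(n-1)}$ for every $T$. We obtain it from the following statement on square roots modulo high powers, in which it is essential that $\Theta$ and $\eta$ do not depend on the number $K$ of moduli.

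\begin{theorem}\label{Th:cong}
For every $\eps$ in $(0,1/2)$, there are $\Theta\ge1/\eps$, $\eta$ in $(0,1)$ and $n_1$ with the following property. Fix integers $n\ge n_1$ and $K\ge1$, and let $X$ be large in terms of $\eps,n,K$. Let $q_1,\dots,q_K$ be pairwise coprime squarefree positive integers, all of whose prime factors exceed $\log X$, such that
\begin{equation}\label{size}
X^\Theta\le(q_1\cdots q_K)^n\le X^{2\Theta}.
\end{equation}
Then there are at most $X^{1-\eta}$ integers $D$, coprime to $q_1\cdots q_K$ and with $|D|\le X$, for which the congruences
$$
y^2\equiv D,\qquad at_i+bu_i\equiv yu_i\pmod{q_i^n},\qquad 1\le i\le K,
$$
have a solution in integers $y,a,b,t_i,u_i$ with
$$
0<|a|\le X,\qquad |b|\le X,\qquad 0<\max\{|t_i|,|u_i|\}\le q_i^{n(1/2-\eps)}.
$$
\end{theorem}

The proof uses interpolation determinants, in the tradition of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}. However, the bound $1$ for a non-zero integer determinant is too weak here, and we replace it by a lower bound for the height of a space of functions (Lemma \ref{L:height}).

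\section{Proof of Theorem \ref{Th:dim}}

We assume Theorem \ref{Th:count} in this section and take $n_0=\max\{n(8),16\}$.

Put $\|P\|_\xi=|P(\xi)|_p$ if $v=p$, and $\|P\|_\xi=|P(\xi)|/H(P)$ if $v=\infty$. For transcendental $\xi$, Mahler's exponent $w_k(\xi)$ is the supremum of the $w$ such that $\|P\|_\xi\le H(P)^{-w-1}$ for infinitely many integer polynomials $P$ of degree at most $k$. We use three known facts.
\begin{itemize}
\item[(a)] For $w\ge k$, the set $\{\xi\in\Q_v:w_k(\xi)\ge w\}$ has dimension $(k+1)/(w+1)$. This is due to Bernik \cite{Bernik} for $v=\infty$, and to Bernik and Morotskaya for $v=p$; see \cite[Section 6.3]{BeDo}.
\item[(b)] For $w>k$, this set has infinite Hausdorff measure in that dimension. Indeed, for almost every $\xi$, there are infinitely many algebraic $\alpha$ in $\Q_v$ of degree at most $k$ with $|\xi-\alpha|_v<H(\alpha)^{-k-1}$ \cite{Jar,Ber99,BBK}, and the mass transference principle \cite{BV} applies.
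\item[(c)] For $k=1,2$ and transcendental $\xi$, we have
$$
\lambda_n(\xi)\ge\frac{w_k(\xi)-n+k}{(k-1)w_k(\xi)+n};
$$
see \cite[(1.5) and Theorem 3.1]{BaBu} and \cite[Theorem 2.6]{BBS}.
\end{itemize}

\begin{proof}[Proof of the upper bound]
Since $\lambda_n$ is invariant under multiplication by non-zero rational numbers, it is enough to consider transcendental $\xi$ with $|\xi|_v\le1$ and $\lambda_n(\xi)\ge\lambda$. Fix $\mu$ with $1/5<\mu<\lambda$. For infinitely many powers $Q$ of $2$, there are coprime integers $x_0,\dots,x_n$ with $Q/2<\max|x_i|\le Q$ such that every $|x_0\xi^i-x_i|_v$ is at most $Q^{-1-\mu}$ if $v=p$, and at most $Q^{-\mu}$ if $v=\infty$. In the first case $p\nmid x_0$, and in the second $|x_0|\asymp Q$.

Let $M_h$ be the $h\times(n-h+2)$ matrix $(x_{i+j})$, with indices starting at $0$. Subtracting $\xi$ times each row from the next, we see that its $h\times h$ minors $\Delta$ satisfy
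\begin{equation}\label{minors}
\begin{cases}
|\Delta|\ll Q^h\ \text{ and }\ |\Delta|_p\le Q^{-(h-1)(1+\mu)}&\text{if } v=p,\\
|\Delta|\ll Q^{1-(h-1)\mu}&\text{if } v=\infty.
\end{cases}
\end{equation}
For $h=6$ and large $Q$, they all vanish. Let $h\le5$ be the least positive integer such that the rows of $M_{h+1}$ are dependent. Then $M_h$ has rank $h$, and there is a primitive polynomial $P(z)=a_0+\dots+a_hz^h$ with $\sum_ja_jx_{i+j}=0$ for $0\le i\le n-h$.

The rows of $M_h$ span the orthogonal complement of the coefficient vectors of $P,zP,\dots,z^{n-2h+1}P$. The matrix formed by these vectors has full rank modulo every prime, so its maximal minors are coprime. By homogeneity and compactness, the largest of them is $\gg H(P)^{n-2h+2}$. Up to order and sign, the maximal minors of $M_h$ are obtained from them by multiplication by one positive integer $m$. If $v=\infty$, let $p=2$. In both cases, \eqref{minors} and the recurrence for $i=0$ give
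\begin{equation}\label{DS}
m\,|m|_p\,H(P)^{n-2h+2}\ll Q^{1-(h-1)\mu},\qquad \|P\|_\xi\ll Q^{-1-\mu}.
\end{equation}
As $\xi$ is transcendental, $H(P)$ tends to infinity with $Q$. We classify $\xi$ according to a value of $h$ that occurs infinitely often. Then $(h-1)\mu<1$, and by \eqref{DS} and (a) the corresponding set has dimension at most
$$
\sigma_h(\mu)=\frac{(h+1)\max\{1-(h-1)\mu,0\}}{(n-2h+2)(1+\mu)}.
$$
This is the bound of \cite{BaBu,BBS}. We keep it for $h\ne2$ and improve it for $h=2$, in which case $\mu<1$.

Suppose that, infinitely often, $h=2$ and $P$ is not an irreducible quadratic. Both $H(P)$ and $\|P\|_\xi$ are multiplicative up to constants, so \eqref{DS} implies $w_1(\xi)+1\ge(n-2)(1+\mu)/(1-\mu)$. By (a), these $\xi$ form a set of dimension at most
$$
\frac{2(1-\mu)}{(n-2)(1+\mu)}\le\sigma(\mu):=\frac{3(1-\mu)}{(n-1)(1+\mu)}.
$$

Now let $P(z)=az^2+bz+c$ be irreducible, with discriminant $D$. The first minor of $M_2$ shows that $m=|x_0x_2-x_1^2|/|a|^{n-2}$. Let $H$ and $G$ be the powers of $2$ such that $H/2<H(P)\le H$ and such that $[G,2G)$ contains $|D|_p^{-1}$ if $v=p$, and $5H^2/|D|$ if $v=\infty$. We have $H\le Q$ and $G\le5H^2$. Put
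$$
T=\max\{1,\ c_0H^{n-1}Q^{\mu-1}\},
$$
with a small constant $c_0>0$. If $T>1$, then $Q\le H^{n/(1-\mu)}$, and $1\le m|m|_p\le H/T$ by \eqref{DS}. For given $Q,H,G$, Theorem \ref{Th:count} with $C=8$ thus leaves $\ll H^{3+\delta}T^{-8/n}$ choices for $P$. This bound is trivial if $T=1$.

On the other hand, there are $\ll H^2/G$ choices for $D$. For each of them, the divisor bound applied to $4ac=b^2-D$ leaves $\ll H^{1+\delta}$ choices for $P$. By the geometric mean of the two bounds, and since $4/n\ge3/(n-1)$, the number of polynomials $P$ is
$$
\ll H^{3+\delta}T^{-3/(n-1)}G^{-1/2}\ll Q^{(1+\mu)\sigma(\mu)+\delta}G^{-1/2}.
$$
If $\alpha$ is the root of $P$ closest to $\xi$, then $|P(\xi)|_v\ge|D|_v^{1/2}|\xi-\alpha|_v/2$. Hence each $P$ confines $\xi$ to two sets of diameter $\ll G^{1/2}Q^{-1-\mu}$. For $\sigma(\mu)<s\le1$ and small $\delta$, the sum of the $s$-th powers of these diameters over all $P,G,H,Q$ converges. So the numbers $\xi$ for which this case occurs infinitely often also form a set of dimension at most $\sigma(\mu)$.

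Letting $\mu$ tend to $\lambda$, we obtain the upper bound
$$
\max\{\sigma_1(\lambda),\sigma(\lambda),\sigma_3(\lambda),\sigma_4(\lambda),\sigma_5(\lambda)\}.
$$
The last three terms vanish if $\lambda\ge1/2$. Otherwise, $1-3\lambda\le\frac23(1-2\lambda)$ and $1-4\lambda\le\frac13(1-2\lambda)$, so $\sigma_4(\lambda)$ and $\sigma_5(\lambda)$ are at most $\sigma_3(\lambda)$ for $n\ge16$. Finally, $\sigma_3(\lambda)\le\sigma(\lambda)$ is then equivalent to $\lambda\ge(n+8)/(5n+4)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $s$ be the maximum in \eqref{formula}. For $k=1$ or $k=2$, we have $s=(k+1)/(w+1)$ with
$$
w+1=\frac{(n-k+1)(1+\lambda)}{1-(k-1)\lambda}.
$$
By (b) and (c), the set on which $\lambda_n\ge\lambda$ has infinite $s$-dimensional Hausdorff measure. The maximum in \eqref{formula} is strictly decreasing in $\lambda$. By the upper bound, each set $\{\lambda_n\ge\lambda+1/j\}$, $j\ge1$, is therefore null for this measure. Hence the level set has infinite $s$-dimensional measure.
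\end{proof}

\section{Proof of Theorem \ref{Th:cong}}

Let $\Sigma$ be a non-empty finite set of integers. We regard the elements of $\Q^\Sigma$ as functions of a variable $x$ in $\Sigma$. Let $E\subset\Q^\Sigma$ be a subspace of dimension $r\ge1$. Its height $\Ht(E)$ is the largest absolute value of the $r\times r$ minors of a basis of $E\cap\Z^\Sigma$. For a fixed positive integer $B$, put
$$
E^{(k)}=\{f: f,xf,\dots,x^kf\in E\},\qquad \nu(E)=\sum_{k=1}^B\dim E^{(k)}.
$$
We say that $E$ is \emph{spread} if every non-zero element of $E$ is non-zero on at least half of $\Sigma$. Any $E$ becomes spread after restriction to a suitable set of at least $2^{-r}|\Sigma|$ points. Indeed, if a non-zero element vanishes on more than half of the points, restriction to its zeros lowers the dimension.

\begin{lemma}\label{L:height}
Fix $r$ and $B$. There is $c\ge0$ such that, for $X\ge3$, $\Sigma\subset[-X,X]$ and every spread subspace $E\subset\Q^\Sigma$ of dimension $r$, we have
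$$
\Ht(E)\gg|\Sigma|^{\nu(E)}(\log X)^{-c}.
$$
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=1$ and $\nu(E)>0$, then a generator $f$ of $E$ satisfies $xf\in\Q f$. It is then supported at one point, so $|\Sigma|\le2$. This settles the case $r=1$.

Let $r\ge2$. We delete the common zeros of $E$, which form at most half of $\Sigma$. This preserves $\Ht(E)$, $\nu(E)$ and the property of being spread. Call a block $J$ of consecutive elements of $\Sigma$ \emph{good} if every non-zero element of $E$ is non-zero on at least half of $J$. Restriction to a good block is injective on $E$. Starting from the good block $\Sigma$, we replace a block by its two halves, of sizes differing by at most one, as long as both halves are good. In the final partition there are $N_1$ blocks with sizes in some interval $[N_2,2N_2)$, where
\begin{equation}\label{blocks}
N_1N_2\gg|\Sigma|/\log X.
\end{equation}

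Let $J$ be one of these blocks. One of its halves is not good, so some non-zero element of $E$ vanishes on at least $|J|/6$ of its points. Among these points we choose a set $J'$ with $|J'|\gg N_2$ such that $E_1=E|_{J'}$ is spread. Since there are no common zeros, $1\le\dim E_1<r$. The kernel $E_2\subset\Q^J$ of the restriction $E|_J\to E_1$ is spread, because $J$ is good.

Restriction maps $(E|_J)^{(k)}$ into $E_1^{(k)}$, with kernel $E_2^{(k)}$. Hence $\nu(E)\le\nu(E|_J)\le\nu(E_1)+\nu(E_2)$. Extending a basis of $E_2\cap\Z^J$ to a basis of $E|_J\cap\Z^J$ and taking a block triangular minor, we get $\Ht(E|_J)\ge\Ht(E_1)\Ht(E_2)$. By induction,
\begin{equation}\label{local}
\Ht(E|_J)\gg N_2^{\nu(E)}(\log X)^{-c'}
\end{equation}
for some $c'$ depending only on $r$ and $B$. In view of \eqref{blocks} and \eqref{local}, it remains to find one of the $N_1$ blocks for which
\begin{equation}\label{scale}
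\Ht(E)\gg(N_1/\log X)^{\nu(E)}\,\Ht(E|_J).
\end{equation}

Fix a basis of $E\cap\Z^\Sigma$. Its largest minor at points of $J$ is at least $\Ht(E|_J)$ in absolute value, so we may assume $N_1\ge4r\log 2X$. Let $S$ be a set of $r$ points at which its minor is $\pm\Ht(E)$. By Cramer's rule,
\begin{equation}\label{cramer}
\max_\Sigma|f|\le r\max_S|f|,\qquad f\in E\otimes\R.
\end{equation}
At least $N_1/2$ of our blocks do not meet $S$. The integrals of $1/\dist(\cdot,S)$ over their convex hulls add up to at most $2r\log2X$. For a block $J$ with least element $x_0$, the integral is at least $\log(1+\theta)$, where $\theta=\diam J/\dist(x_0,S)$. We can therefore choose $J$ with $\theta\ll(\log X)/N_1$.

Consider the real spaces $G_k=(x-x_0)^kE^{(k)}\otimes\R$ for $0\le k\le B$. They decrease with $k$. Moreover, $\dim G_k=\dim E^{(k)}$, since no non-zero element of $E$ is supported at $x_0$. For $f=(x-x_0)^kg$ in $G_k$, applying \eqref{cramer} to $g$ gives
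$$
\max_J|f|\le r(\diam J)^k\max_S|g|\le r\theta^k\max_S|f|.
$$
Take a basis of $G_0$ that is adapted to this flag and orthonormal in $\R^S$. Its minor at $S$ is $\pm1$, and its minors at points of $J$ are $\ll\theta^{\nu(E)}$. Quotients of minors do not depend on the basis, so $\Ht(E|_J)\ll\theta^{\nu(E)}\Ht(E)$. This is \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:cong}]
Choose an even positive integer $A_0$ with
\begin{equation}\label{A0}
(1+\eps/2)^{A_0/2}>\binom{A_0+2}{2},
\end{equation}
and put
$$
\Theta=\frac{2(A_0+1)}{\eps},\qquad n_1=e=\Bigl\lceil\frac{100\Theta}{\eps}\Bigr\rceil,\qquad B=\Bigl\lceil\frac{100e}{\eps}\Bigr\rceil,\qquad\eta=\frac1{2B}.
$$
Let $j=\lceil n/e\rceil$, $R=(q_1\cdots q_K)^n$ and $R_0=(q_1\cdots q_K)^j$. Then $R_0\le R^{2/e}\le X^{1/2}$.

Assume that more than $X^{1-\eta}$ values of $D$ admit a solution, and fix one solution for each. For some $y_0$ coprime to $R$, with $0<y_0<R_0$, at least $X^{1-\eta}/R_0$ of them have $y\equiv y_0\pmod{R_0}$. Write these as $D=y_0^2+R_0x$, and let $\Sigma$ be the set of the integers $x$ so obtained. With $X_1=2X/R_0$, we have
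$$
X^{1/2}\le X_1\le X,\qquad\Sigma\subset[-X_1,X_1],\qquad|\Sigma|\gg X_1X^{-\eta}.
$$
From now on, $y,a,b,t_i,u_i$ are functions on $\Sigma$.

For $0\le A\le A_0$, let $\cM_A$ be the set of formal monomials in $a,b,t_1,u_1,\dots,t_K,u_K$ of total degree at most $A$ in $a,b$ and of degree exactly one in each pair $t_i,u_i$. Their values on $\Sigma$ are bounded by
\begin{equation}\label{mono}
X^{A_0}R^{1/2-\eps}\le X^{-1}R^{(1-\eps)/2}.
\end{equation}
For $\cM\subset\cM_{A_0}$, let $L(\cM)\subset\Z^\Sigma$ be the lattice generated by the functions $x^k\mu$ with $0\le k<B$ and $\mu\in\cM$. After shrinking $\Sigma$ by a bounded factor, we may assume that $\Q L(\cM_{A_0})$, and hence each of its subspaces, is spread.

Let $r_A$ be the rank of $L(\cM_A)$. We have $r_0\ge1$, since no pair $(t_i,u_i)$ vanishes, and $r_A\le\binom{A+2}{2}r_0$. We shall contradict \eqref{A0} by proving
\begin{equation}\label{growth}
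r_A\ge(1+\eps/2)\,r_{A-2},\qquad 2\le A\le A_0.
\end{equation}

\smallskip
\emph{Step 1: the lattices have small index and their relations have small degree.}
Let $\cM\subset\cM_{A_0}$ be such that $E=\Q L(\cM)$ has dimension $r\ge1$, and let $g$ be the index of $L(\cM)$ in $E\cap\Z^\Sigma$. A \emph{relation} is a vector $(f_\mu)$ in $\Q[x]^\cM$ such that $\sum f_\mu\mu$ vanishes on $\Sigma$. Let $C_k\subset\Q^\cM$ be the space of coefficients of $x^k$ in the relations of degree at most $k$. These spaces increase with $k$. Put $w=|\cM|-\dim C_{B-1}$.

Choose relations $\rho_1,\dots,\rho_{|\cM|-w}$, of degrees $d_i<B$, such that for each $k<B$ the leading coefficients of those with $d_i\le k$ form a basis of $C_k$. They are independent over $\Q(x)$, and the $x^k\rho_i$ with $k+d_i<B$ form a basis of the relations of degree less than $B$. Setting $d=\sum d_i$, we get
$$
r=wB+d,\qquad\dim(E+xE)\le r+w.
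$$
The space $E^{(k+1)}$ is the kernel of the map $f\mapsto x^{k+1}f$ from $E^{(k)}$ to $(E+xE)/E$. Thus $\dim E^{(k)}\ge r-kw$, and
$$
\nu(E)\ge\nu_0:=w\binom B2+Bd.
$$
Note that $\nu_0\le Br$.

On the other hand, $E$ has a basis consisting of functions $x^k\mu$ in which the exponent $k$ occurs $|\cM|-\dim C_k=w+\#\{i:d_i>k\}$ times. These exponents add up to $w\binom B2+\sum\binom{d_i}2\le\nu_0-Bd/2$. Lemma \ref{L:height} and \eqref{mono} now give
$$
g\,(X_1X^{-\eta})^{\nu_0}(\log X)^{-c}\ll g\Ht(E)\ll X^{-r}R^{(1-\eps)r/2}X_1^{\nu_0-Bd/2}.
$$
Since $\eta\nu_0\le r/2$, we obtain $gX_1^{Bd/2}\le R^{(1-\eps)r/2}$ for large $X$. In particular,
\begin{equation}\label{step1}
g\le R^{(1-\eps)r/2},\qquad Bd\le4\Theta r.
\end{equation}

\smallskip
\emph{Step 2: comparison of the two square roots.}
Fix $A$ with $2\le A\le A_0$, and use the notation of Step 1 for $\cM=\cM_A$. Let $\ell$ be a prime factor of some $q_i$, and let $V$ be the free $\Z_\ell$-module with basis $\cM_A$. For $z$ in $\Z_\ell$, let $F(z)\subset V$ be generated by the elements
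\begin{equation}\label{gens}
(at_i+bu_i-zu_i)\mu,\qquad\text{where }u_i\mu\in\cM_{A-1}.
\end{equation}
If $z$ is a unit, then $F(z)+F(-z)$ contains $u_i\mu$ and $(at_i+bu_i)\mu$ for all these $\mu$. Consequently,
\begin{equation}\label{both}
a\cM_{A-2}\subset F(z)+F(-z).
\end{equation}

Put $x(z)=(z^2-y_0^2)/R_0$, so that $x(-z)=x(z)$. Consider all the determinants whose rows are the $|\cM|-w$ vectors $\rho_k(x(z))$ and $w$ further vectors, each of which is an element of $\cM_A$ or $\ell^{-n}$ times an element \eqref{gens}. They are polynomials in $\Q_\ell[z]$ of degree at most $d^*=2d+w$. They are not all zero, because the $\rho_k$ are independent over $\Q(x)$. Let $\Delta(z)$ be the maximum of their $\ell$-adic absolute values.

Substitute $z=y_0+R_0\tau$, and let $\Delta^*>0$ be the largest $\ell$-adic absolute value of a coefficient of the resulting polynomials in $\tau$. For all $z$ in $\Z_\ell$, we have $|\tau|_\ell\le\ell^j$, whence $\Delta(z)\le\ell^{jd^*}\Delta^*$. For $\tau$ in $\Z_\ell$ outside at most $d^*$ residue classes modulo $\ell$, we have $\Delta(z)=\Delta^*$. Since $\ell>\log X$ and $d^*$ is bounded, we can choose $B-e$ such values of $\tau$, pairwise incongruent modulo $\ell$. Let $\mathcal Z$ be the set of the corresponding $z$. Its elements are units, the numbers $x(z)=2y_0\tau+R_0\tau^2$ are pairwise incongruent $\ell$-adic integers, and
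\begin{equation}\label{conj}
\Delta(z)>0,\qquad\Delta(-z)\le\ell^{jd^*}\Delta(z),\qquad z\in\mathcal Z.
\end{equation}

Fix $z$ in $\mathcal Z$. The quotient of $V\otimes\Q_\ell$ by the span of the $\rho_k(x(z))$ has dimension $w$. In this quotient, let $\Lambda_0$ be the image of $V$, let $\Lambda_\pm$ be the image of $V+\ell^{-n}F(\pm z)$, and put $\Lambda=\Lambda_++\Lambda_-\subset\ell^{-n}\Lambda_0$. The Haar measure of an $\ell$-adic lattice is proportional to the largest absolute value of a determinant formed from its generators. So \eqref{conj} says that $[\Lambda_-:\Lambda_0]\le\ell^{jd^*}[\Lambda_+:\Lambda_0]$. Since $[\Lambda:\Lambda_+]\le[\Lambda_-:\Lambda_0]$, we deduce
\begin{equation}\label{index}
[\Lambda:\Lambda_+]^2\le\ell^{jd^*}[\Lambda:\Lambda_0]\le\ell^{jd^*+nw}.
\end{equation}

\smallskip
\emph{Step 3: reduction modulo $R$.}
Put $L=L(\cM_A)$ and $L'=L(a\cM_{A-2})\subset L$. Evaluating the coefficients of $\sum f_\mu\mu$ at the points $x(z)$ defines a map
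$$
\pi:L/\ell^nL\longrightarrow\bigoplus_{z\in\mathcal Z}\Lambda_0/\ell^n\Lambda_0 .
$$
It is well defined because the $\rho_k$ generate all relations of degree less than $B$. It is onto by Lagrange interpolation, so its kernel has order $\ell^{n(r-w(B-e))}$.

Let $\phi\in\Z_\ell[x]$ be the sum of the first $e$ terms of the binomial series for $y_0(1+R_0x/y_0^2)^{1/2}$. As $je\ge n$, we have $\phi(x)\equiv y$ on $\Sigma$ and $\phi(x(z))\equiv z$ on $\mathcal Z$, modulo $\ell^n$. Let $W\subset L/\ell^nL$ be generated by the elements
$$
x^k\bigl(at_i+bu_i-\phi(x)u_i\bigr)\mu,\qquad0\le k<B-e,\quad u_i\mu\in\cM_{A-1}.
$$
By the congruences of the theorem, $W$ maps to zero in $(\Z/\ell^n\Z)^\Sigma$. By interpolation again, $\pi(W)=\bigoplus\ell^n\Lambda_+/\ell^n\Lambda_0$. By \eqref{both}, the image of $L'$ under $\pi$ lies in $\bigoplus\ell^n\Lambda/\ell^n\Lambda_0$. Hence the image of $L'$ in $(\Z/\ell^n\Z)^\Sigma$ has at most $|\ker\pi|\prod_z[\Lambda:\Lambda_+]$ elements.

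We insert \eqref{index} and multiply over the prime factors $\ell$ of $R$. The image of $L'$ in $(\Z/R\Z)^\Sigma$ thus has at most
$$
R^{\,r-w(B-e)/2}R_0^{\,Bd^*/2}=R^{(r+d+we)/2}R_0^{\,Bd+Bw/2}
$$
elements. By \eqref{step1} and $wB\le r$, we have $(d+we)/2\le er/B\le\eps r/100$, and the power of $R_0$ is at most $R_0^{5\Theta r}\le R^{\eps r/10}$. So the image has at most $R^{(1/2+\eps/8)r_A}$ elements.

Since $a$ never vanishes, $L'$ has rank $r_{A-2}$. The image of $\Q L'\cap\Z^\Sigma$ modulo $R$ has $R^{r_{A-2}}$ elements. By \eqref{step1} for the set $a\cM_{A-2}$, the image of $L'$ therefore has at least $R^{(1+\eps)r_{A-2}/2}$ elements. We conclude that $(1+\eps)r_{A-2}\le(1+\eps/4)r_A$, which implies \eqref{growth}.
\end{proof}

\section{Proof of Theorem \ref{Th:count}}\label{S:count}

Put $s=8C+1$ and $\eps=1/(4s)$, and let $\Theta,\eta,n_1$ be given by Theorem \ref{Th:cong}. We take
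$$
n(C)=\max\bigl\{n_1,\ \lceil3(\Theta+C)/\eta\rceil\bigr\}.
$$
The assertion is trivial for $T\le H^\delta$. We assume that $T>H^\delta$ and that $H$ is large, and we set
$$
X=5H^2,\qquad Z=T^{1/(2n)},\qquad Y=T^{C/n}=Z^{2C}.
$$
It is enough to count the polynomials with $a>0$. For each of them, we fix a solution of \eqref{rec} as in the theorem. Their discriminants $D$ satisfy $|D|\le X$, and by the divisor bound each $D$ belongs to at most $H^{1+o(1)}$ polynomials. We may thus discard $O(H^3/Y)$ polynomials and $O(H^2/Y)$ discriminants.

\smallskip
\emph{Step 1: preliminary reductions.}
We discard the polynomials with $a\le H/Y$ and the discriminants with $|D|\le H^2/Y$ or $|D|_p\le1/Y$.

Let $\Pi$ be the number of primes $\ell$ in $(Z,2Z]$, and let $\mathcal P_D$ be the set of those with $(\frac D\ell)=1$. Since $Z\ge H^{\delta/(2n)}$, only $O(1)$ of these $\Pi$ primes divide $D$. Put $k=2C+1$. Expanding the power and bounding each non-principal character sum by its modulus, we get
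$$
\sum_{|D|\le X}\Bigl(\sum_{Z<\ell\le2Z}\Bigl(\frac D\ell\Bigr)\Bigr)^{2k}\ll X\Pi^k+\Pi^{2k}Z^{2k}.
$$
So $|\mathcal P_D|<\Pi/3$ for only $\ll X\Pi^{-k}+Z^{2k}\ll H^2/Y$ discriminants, which we discard.

Finally, we discard the polynomials whose discriminant is shared by fewer than $H/Y$ of the remaining ones. It suffices to prove that $O(H^2/Y)$ discriminants are left. Let $D$ be one of them. We shall show that it satisfies a system of congruences as in Theorem \ref{Th:cong}.

\smallskip
\emph{Step 2: ideals.}
Let $\cO$ be the quadratic order of discriminant $D$, and denote conjugation by a bar. The fractional ideals $J$ below are all invertible. Their norm is multiplicative, and $J\bar J=\Nm(J)\cO$. Put $\|\omega\|=\max\{|\omega|,|\bar\omega|\}$ and $V(J)=|D|^{1/2}\Nm(J)$. Any basis of $J$ satisfies $|\omega_1\bar\omega_2-\bar\omega_1\omega_2|=V(J)$, so
\begin{equation}\label{indep}
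2\|\omega\|\,\|\omega'\|\ge V(J)\quad\text{for independent }\omega,\omega'\in J.
\end{equation}
By Minkowski's theorem, there is a basis in which $\omega_1$ is a shortest non-zero vector and $\|\omega_1\|\,\|\omega_2\|\ll V(J)$. In particular, the integral ideal $\omega_1J^{-1}$ has norm $\ll H$.

Let $P$ be a remaining polynomial of discriminant $D$, with root $\alpha=(-b+\sqrt D)/(2a)$. As $P$ is primitive, $I=\Z+\Z\alpha$ is an invertible ideal of norm $1/a$. Put $\beta=a(x_1-\bar\alpha x_0)\ne0$. The recurrence gives
$$
\beta\alpha^i=a(x_{i+1}-\bar\alpha x_i)\quad(0\le i<n),\qquad\beta\alpha^n=a\alpha x_n-cx_{n-1},
$$
and $\beta\bar\beta=a^2(x_1^2-x_0x_2)$. Hence $\beta I^n$ is an integral ideal of norm $m$. We write
$$
\beta I^n=\gc\,\gm,\qquad\Nm(\gc)\text{ a power of }p,\qquad\Nm(\gm)=m|m|_p\le H/T,
$$
with integral ideals $\gc$ and $\gm$.

Choose a prime ideal $\gl$ above each $\ell$ in $\mathcal P_D$. For $S\subset\mathcal P_D$, let $\gq_S$ be the product of the corresponding ideals $\gl$, put
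$$
J(P,S)=\gm^{-1}\gq_S^{-n},
$$
and fix a shortest non-zero vector $\omega(P,S)$ of $J(P,S)$. We call $S$ \emph{admissible} for $P$ if, for every $S'\subset S$, no prime of $S\setminus S'$ divides the norm of $\omega(P,S')J(P,S')^{-1}$. Subsets of admissible sets are admissible. Each of these norms has $O(1)$ prime factors greater than $Z$. So only $O(\Pi^{s-1})$ sets with $s$ elements are not admissible for $P$, and $\gg\Pi^s$ are admissible.

We claim that, if $S$ is admissible and $\omega$ is a primitive vector of $J=J(P,S)$, then
\begin{equation}\label{descent}
2\|\omega\|^2<(2Z)^{-n}V(J)\quad\Longrightarrow\quad\omega\in\gm^{-1}.
\end{equation}
This is clear if $S$ is empty. Otherwise, take $\ell$ in $S$ and put $S'=S\setminus\{\ell\}$, $J'=J(P,S')=J\gl^n$ and $\omega'=\omega(P,S')$. The vector $\ell^n\omega$ lies in $J'$, and $2\|\ell^n\omega\|^2<V(J')$. By \eqref{indep}, it is parallel to $\omega'$, so $\omega'=\pm\ell^k\omega$ for some $k\ge0$. If $k\ge1$, then $\omega'J'^{-1}\gl^n\subset\ell\cO\subset\bar\gl$. This gives $\omega'J'^{-1}\subset\bar\gl$, contrary to admissibility. Thus $\omega$ lies in $J'$, and \eqref{descent} follows by induction.

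\smallskip
\emph{Step 3: the box principle.}
Consider the $\gg\Pi^sH/Y$ pairs $(P,S)$ in which $S$ has $s$ elements and is admissible for $P$. For each pair, let $\theta$ be a shortest non-zero vector of $(I\gq_S)^{-1}$ and put $\ga=\theta I\gq_S$. This is an integral ideal of norm $\ll H$, and
\begin{equation}\label{J}
J(P,S)=\theta^n\beta^{-1}\,\gc\,\ga^{-n}.
\end{equation}
We attach to the pair the label
$$
\bigl(\ga,\ \gc,\ \lfloor\log|\theta/\bar\theta|\rfloor,\ \lfloor\log|\beta/\bar\beta|\rfloor\bigr).
$$

There are at most $H^{1+o(1)}Y$ labels. Indeed, every integral ideal has the form $g(\Z a'+\Z(b'+\sqrt D)/2)$, with norm $g^2a'$, where $|b'|\le a'$ and $4a'$ divides $b'^2-D$. Choosing $g$ and $b'$ first, we find at most $H^{1+o(1)}$ ideals $\ga$. Since $m\le H^{O(1)}$ and $D$ has $\ll|D|_p^{-1/2}$ square roots modulo any power of $p$, there are $\ll Y(\log H)^2$ ideals $\gc$. The last two entries are $O(\log H)$, because $\|\theta\|,\|\beta\|\le H^{O(1)}$ and $|\theta\bar\theta|,|\beta\bar\beta|\ge H^{-O(1)}$.

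A given label and a given $S$ come from $O(Y^2)$ polynomials. To see this, note that they determine the lattice $\theta I=\ga\gq_S^{-1}$. In this lattice $\theta$ is primitive, $|\theta/\bar\theta|$ is known up to a constant factor, and $|\theta\bar\theta|=a\Nm(\theta I)\le YV(\theta I)$. So $\theta$ lies in a fixed symmetric convex body whose area is $\ll Y$ times the covolume, and such a body contains $O(Y)$ primitive vectors. In turn, $\theta$ determines $I$, hence $a$ and the class of $b$ modulo $2a$. This leaves $\ll H/a\le Y$ polynomials.

Consequently, some label is shared by pairs with at least $\Pi^sY^{-4}H^{-o(1)}=Z^{1-o(1)}$ distinct sets $S$. This number tends to infinity with $H$. Put $K_0=\lceil6\Theta/\delta\rceil$. By the sunflower lemma \cite{ER}, any family of more than $s!\,K_0^s$ sets with $s$ elements contains $K_0$ sets whose pairwise intersections all coincide. We thus find pairs $(P_i,S_0\cup S_i)$, $1\le i\le K_0$, with the same label, where $S_0,S_1,\dots,S_{K_0}$ are disjoint and $S_1,\dots,S_{K_0}$ are non-empty.

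Let $q_i$ be the product of the primes in $S_i$. Then $H^{\delta/2}\le q_i^n\le(2Z)^{ns}\le X^\Theta$, so \eqref{size} holds for some $K\le K_0$. We keep the first $K$ pairs.

\smallskip
\emph{Step 4: the congruences.}
Put $J=J(P_1,S_1)$, and let $\gm_i$ be the ideal $\gm$ attached to $P_i$. Multiplying \eqref{J} by $\gq_{S_0}^n$ and using the equality of the labels, we get
$$
J=\zeta_i\,J(P_i,S_i),\qquad|\zeta_i|\asymp|\bar\zeta_i|,\qquad1\le i\le K,
$$
for some non-zero $\zeta_i$ in $\Q(\sqrt D)$. Thus $\zeta_i\gm_i^{-1}=J\gq_{S_i}^n$, and therefore
\begin{equation}\label{zeta}
\zeta_i\in J\gq_{S_i}^n,\qquad\|\zeta_i\|^2\asymp\Nm(J)\,q_i^n\Nm(\gm_i)\le\Nm(J)\,q_i^nH/T.
\end{equation}

Let $\omega_1,\omega_2$ be a basis of $J$ as in Step 2. We claim that
\begin{equation}\label{balanced}
\|\omega_1\|^2\gg Z^{-n}V(J).
\end{equation}
Indeed, if this fails with a sufficiently small constant, then \eqref{descent} applies to the vector $\omega_1/\zeta_i$ of $J(P_i,S_i)$ for every $i$. It gives $\omega_1\in J\gq_{S_i}^n$. Then $(q_1\cdots q_K)^n\ge X^\Theta$ divides $\Nm(\omega_1J^{-1})\ll H$, which is impossible.

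Write $\zeta_i=t_i\omega_1+u_i\omega_2$, with integers $t_i,u_i$ not both zero. By Cramer's rule, \eqref{zeta} and \eqref{balanced},
$$
\max\{|t_i|,|u_i|\}^2\ll\frac{\|\zeta_i\|^2}{\|\omega_1\|^2}\ll\frac{q_i^nHZ^n}{T|D|^{1/2}}\le q_i^nT^{-1/2}Y^{1/2}\le q_i^nT^{-1/3},
$$
where we used $n\ge3C$. Since $q_i^{2n\eps}\le(2Z)^{n/2}\ll T^{1/4}$ and $T$ is large, it follows that
$$
\max\{|t_i|,|u_i|\}\le q_i^{n(1/2-\eps)}.
$$

We have $\bar\omega_1J\subset\Nm(J)\cO$. After changing the sign of $\omega_2$ if necessary, we can write
$$
\frac{2\omega_1\bar\omega_1}{\Nm(J)}=a^*,\qquad\frac{2\omega_2\bar\omega_1}{\Nm(J)}=b^*-\sqrt D,
$$
where $a^*\ne0$ and $b^*$ are integers of size $O(H)$, hence at most $X$ in absolute value. By \eqref{zeta},
$$
a^*t_i+b^*u_i-\sqrt D\,u_i=2\zeta_i\bar\omega_1/\Nm(J)\in\gq_{S_i}^n.
$$
The ideals $\gq_{S_i}^n$ are pairwise coprime, and $\cO/\gq_{S_i}^n\cong\Z/q_i^n\Z$. So there is an integer $y$ congruent to $\sqrt D$ modulo all of them, and it satisfies
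$$
y^2\equiv D,\qquad a^*t_i+b^*u_i\equiv yu_i\pmod{q_i^n},\qquad1\le i\le K.
$$

We have shown that every remaining $D$ is counted by Theorem \ref{Th:cong} for some tuple $(q_1,\dots,q_K)$ with $K\le K_0$ and $q_1\cdots q_K\le X^{2\Theta/n}$. By the divisor bound, there are $\ll X^{3\Theta/n}$ such tuples. By the choice of $n(C)$, the number of remaining discriminants is
$$
\ll X^{1-\eta+3\Theta/n}\le X^{1-C/n}\ll H^2/Y.
$$
This proves Theorem \ref{Th:count}.\qed

\end{document}
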